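\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}

\title{\Large Near-Optimal Deterministic Subgraph Counting in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask how much space is needed to count subgraphs in an edge stream without randomness. We give a deterministic single-pass algorithm that $(1\pm\eps)$-approximates the number of triangles in space $\tO(m^2/T)$, where $m$ is the number of edges and $T$ is a lower bound on the count. More generally, it uses space $\tO(m^{(h+1)/2}/T)$ for every 2-bicritical pattern on $h$ vertices. For cliques, odd cycles and almost all other patterns, this is optimal up to polylogarithmic factors, even with any constant number of passes. Apart from stars, every connected pattern that is not 2-bicritical needs linear space in one pass, however large $T$ is.
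\end{abstract}

\section{Introduction}

The number of triangles, cliques or short cycles is among the most widely used statistics of a graph. It measures clustering in social networks, identifies motifs in biological networks, and gives the size of a cyclic join in a database. Since the work of Bar-Yossef, Kumar and Sivakumar~\cite{BKS}, approximating such counts has been a benchmark problem of the \emph{graph streaming model}. Here an adversary presents the edges one by one to an algorithm that cannot afford to store them all.

Fix a connected pattern $H$ on $h\ge2$ vertices. The input is a graph $G$ with $n$ vertices and at most $m$ edges, and $t$ denotes the number of subgraphs of $G$ isomorphic to $H$. For a given threshold $T$ there are two standard tasks.
\begin{itemize}
\item \textbf{Detection:} decide whether $t=0$ or $t\ge T$, given that one of the two holds.
\item \textbf{Counting:} output a value in $[(1-\eps)t,(1+\eps)t]$, given that $t\ge T$.
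\end{itemize}

With randomness, much is known about these tasks. For triangles, the optimal space\footnote{Factors polynomial in $\log n$ and $1/\eps$ are suppressed by $\tO(\cdot)$. All constants may depend on $H$.} is $\tO(\min\{m/\sqrt T,m^{3/2}/T\})$ with a constant number of passes~\cite{MVV,BC}, and $\tO(\min\{m,m^3/T^2\})$ with one pass~\cite{MMPS,BFKP,BC}. Any pattern can be counted in three passes and space $\tO(m^{\rho(H)}/T)$, where $\rho(H)$ is the fractional edge cover number~\cite{AKK,FP}.

All of these algorithms sample or hash, and their analyses assume that the stream does not depend on the random bits. This assumption fails when the adversary can inspect the memory~\cite{WB}, whereas a deterministic guarantee needs no such assumption. Yet there is good reason to expect that randomness is necessary, since even the second frequency moment of a stream cannot be approximated deterministically in sublinear space~\cite{AMS}.

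The only deterministic approach we know of is the generic one for dense graphs. One maintains a cut sparsifier~\cite{BSS,McG} and appeals to the counting lemma of weak regularity~\cite{FK,LS}. For triangles this needs $\tO(n^3m^2/T^2)$ edges. That is sublinear only for $T\gg n^{3/2}m^{1/2}\ge m^{5/4}$, and never when $m\le n^{3/2}$. To our knowledge, the deterministic complexity in terms of $m$ and $T$ was open even for triangles.

\paragraph{Our contributions.}
We determine which connected patterns can be counted deterministically in one pass and sublinear space, and we obtain tight bounds for almost all of them. The answer involves a class from matching theory~\cite{Pul}. A graph is \emph{2-bicritical} if $|N(I)|>|I|$ for every nonempty independent set $I$. Odd cycles and cliques on at least three vertices are 2-bicritical, while bipartite graphs are not.

\begin{theorem}\label{thm:upper}
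Let $H$ be 2-bicritical. There is a deterministic single-pass algorithm that uses $\tO(m^{(h+1)/2}/T)$ space and outputs $\hat t$ with $|\hat t-t|\le\eps\max\{t,T\}$, for every order of the edges.
\end{theorem}

This solves both counting and detection. For triangles the space is $\tO(m^2/T)$. It becomes sublinear at $T\approx m$, the same point as for randomized single-pass algorithms.

A graph is a \emph{core} if every homomorphism from it to itself is an automorphism. For cores, Theorem~\ref{thm:upper} is essentially optimal.

\begin{theorem}\label{thm:cores}
Let $H$ be a 2-bicritical core. There is a constant $c>0$ such that the following holds for $1\le T\le cm^{h/2}$ and $s=\min\{m,m^{(h+1)/2}/T\}$, both for detection and for counting with $\eps=1/2$.
\begin{enumerate}
\item[(i)] Every deterministic single-pass algorithm needs space $s/2^{O(\sqrt{\log m})}$.
\item[(ii)] If $H$ contains a triangle or is an odd cycle, every deterministic $p$-pass algorithm needs space $\Omega(s/p)$.
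\end{enumerate}
\end{theorem}

Part (ii) covers cliques and odd cycles. It also covers almost every graph, since almost every graph is a 2-bicritical core with a triangle~\cite{Pul,HN}.

No graph with $m$ edges has more than $O(m^{\rho(H)})$ copies of $H$~\cite{Alon}, so the next result covers the whole range of $T$, up to a constant factor.

\begin{theorem}\label{thm:linear}
Let $H$ be neither a star nor 2-bicritical. There are constants $c,\eps>0$ such that, for $1\le T\le cm^{\rho(H)}$, every deterministic single-pass counting algorithm needs space $\Omega(m)$. If $H$ has minimum degree at least two, every deterministic $p$-pass counting algorithm needs space $\Omega(m/p)$.
\end{theorem}

Stars are easy (Observation~\ref{obs:stars}). Hence sublinear space is attainable deterministically in one pass if and only if $H$ is a star or 2-bicritical. For example, when the count is within a constant factor of its maximum, five-cycles can be counted in space $\tO(\sqrt m)$, while four-cycles need space $\Omega(m)$.

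Our results have three limitations. The algorithm performs exhaustive searches, so its running time is exponential in its space. For 2-bicritical patterns that are not cores, we do not determine the optimal dependence on $T$. For triangle-free 2-bicritical cores other than odd cycles, we do not know whether more passes help.

\paragraph{Technical contributions.}
We summarize $G$ through the numbers of edges between all pairs of vertex sets $X,Y$. The error allowed for a pair depends on its shape. It consists of a small relative error plus $\lambda(|X|+|Y|)$. This tolerance is loose enough that $\tO(m/\lambda)$ weighted edges achieve it. It is also tight enough that, in a subgraph count, the additive errors sum to $\lambda$ times a count of the pattern with one vertex deleted. Deleting any vertex makes the largest possible count polynomially smaller exactly when the pattern is 2-bicritical.

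The weighted edges themselves may contain no copy of $H$. We therefore decode them into a matrix with entries in $[0,1]$ that meets the same tolerance. This matrix can have far more than $m$ nonzero entries, but we show that it has a description of size $\tO(m/\lambda)$ that can be found within the same space. Neither the summary nor the matrix depends on $H$, except through the parameters.

\paragraph{Other related work.}
Randomized single-pass algorithms for general patterns, and for triangles under bounds on the local counts, appear in~\cite{KMSS,JK}. Some advance knowledge of $T$ is necessary~\cite{EGLM}. Exact subgraph finding in streams, including its deterministic complexity, is studied in~\cite{STTW}. Exact counts can be computed with little clean memory if a large catalytic memory is available~\cite{BCCPV,KKK}. Deterministic streaming lower bounds are known for coloring~\cite{ACS} and for maximum clique~\cite{Did}. Outside the streaming model, Fox, Lov\'asz and Zhao~\cite{FLZ} count subgraphs deterministically with additive error $\eps n^h$.

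Our proofs adapt several known techniques. Repeated halving with merge-and-reduce is the standard route to deterministic summaries~\cite{MP,BCEG}. Mixed relative and additive errors appear in range counting~\cite{HS} and in graph sparsification~\cite{BST,FKM}. The decoding step is a dense model theorem~\cite{RTTV,CFZ}, proved by boosting with capped weights as in~\cite{BHK,TTV}. The lower bounds use the coding argument of~\cite{AMS} and Ruzsa--Szemer\'edi graphs~\cite{RS}, as does work on streaming matchings~\cite{GKK}.

\paragraph{Outline of our paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} motivates the algorithm, and Section~\ref{sec:strategy} sketches the analysis. Theorems~\ref{thm:upper}, \ref{thm:cores} and~\ref{thm:linear} are proved in Sections~\ref{sec:counting}, \ref{sec:cores} and~\ref{sec:linear}, respectively.

\section{Preliminaries}\label{sec:prelim}

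The graph $G$ is simple, has vertex set $V=\{1,\dots,n\}$, and each of its edges appears once in the stream. The algorithm knows $n$, $m$, $T$ and $\eps\in(0,1)$, and we assume $T=O(m^{\rho(H)})$. Space is measured in bits. Our upper bound counts all working memory, including that used after the pass. Our lower bounds count only the memory kept between consecutive edges, and they hold with $n=O(m)$ for all sufficiently large $m$.

An \emph{embedding} of $H$ is an injective homomorphism, so $G$ has $|\Aut(H)|\,t$ embeddings of $H$. A \emph{weighted graph} is a nonnegative $V\times V$ matrix with zero diagonal, not necessarily symmetric. We identify a set of edges with its adjacency matrix. A pair $X,Y\subseteq V$ is a \emph{rectangle}, its \emph{perimeter} is $|X|+|Y|$, and we write
\[
F(X,Y)=\sum_{x\in X,\,y\in Y}F(x,y).
\]
In particular $G(V,V)\le2m$.

\begin{definition}
A weighted graph $F'$ is a \emph{$(\delta,\lambda)$-approximation} of $F$ if, for all $X,Y\subseteq V$,
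\[
|F'(X,Y)-F(X,Y)|\le\delta F(X,Y)+\lambda(|X|+|Y|).
\]
\end{definition}

We will twice need to accumulate errors of this form.

\begin{observation}\label{obs:acc}
Let $a_0,\dots,a_k,\eta,\beta\ge0$ satisfy $k\eta\le1/2$ and $|a_{j+1}-a_j|\le\eta a_j+\beta$ for all $j<k$. Then $|a_k-a_0|\le2k(\eta a_0+\beta)$.
\end{observation}
\begin{proof}
The values $d_j=|a_j-a_0|$ satisfy $d_{j+1}\le(1+\eta)d_j+\eta a_0+\beta$. Hence $d_k\le k(1+\eta)^k(\eta a_0+\beta)$, and $(1+\eta)^k\le e^{1/2}<2$.
\end{proof}

\section{Graph Summaries and Algorithmic Overview}\label{sec:overview}

This section and the next give intuition only. The proofs begin in Section~\ref{sec:counting}.

\subsection{Previous Approaches Based on Sampling}

A typical randomized algorithm keeps a random set of edges or vertices, counts the copies of $H$ that it sees, and rescales. This works because the sample is unrelated to the positions of the copies. A deterministic algorithm has no such protection. The adversary knows what it has discarded and can make all later copies use the discarded edges. A deterministic summary of a prefix must therefore be accurate for every continuation at once.

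\subsection{Challenges for Deterministic Summaries}

\emph{Hard instance 1: Two hubs.}
Let $z,z'$ be adjacent vertices and let $L$ be a set of $\Theta(m)$ further vertices. The stream first joins $z$ to a set $X\subseteq L$ and then joins $z'$ to $L\setminus Y$. There are $|X\setminus Y|$ triangles and $\binom{|X\setminus Y|}{2}$ four-cycles. If $X$ and $Y$ come from an error-correcting code, these counts are either zero or $\Omega(m)$ and $\Omega(m^2)$, respectively. Telling the two cases apart is an equality test, which needs $\Omega(m)$ bits.

\smallskip
\emph{Hard instance 2: Two groups of hubs.}
Replace each hub by $\lambda$ twins and shrink $L$ to $\Theta(m/\lambda)$ vertices. There are now either $0$ or $\Omega(\lambda m)$ triangles, and the equality test needs $\Omega(m/\lambda)$ bits. So the best we can hope for is one bit per $\lambda\approx T/m$ edges.

\smallskip
\emph{Hard instance 3: A sparsified clique.}
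A random sample of $n^{1.1}$ edges of $K_n$, suitably weighted, approximates all large rectangles well. It has only about $n^{0.3}$ triangles, and deleting one edge from each hardly affects the approximation. Thus a good approximation of $K_n$ can be triangle-free, and we cannot simply count inside it.

\subsection{Our Algorithm Based on Bounded Models}

The third instance is possible because the sampled edges carry large weights. Our algorithm accordingly has three stages. During the pass it maintains a weighted sample $S$ that approximates all rectangles of $G$. After the pass it computes a \emph{bounded model} $W$, a weighted graph with entries in $[0,1]$ that agrees with $S$ on all rectangles up to the allowed error. Finally it counts the copies of $H$ in $W$. Some bounded model must exist, since $G$ itself is one. The difficulty is to find one that fits in memory.

\section{Proof Strategy and Technical Overview}\label{sec:strategy}

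\subsection{Counting in Space \texorpdfstring{$\tO(m^{(h+1)/2}/T)$}{O(m\^{}((h+1)/2)/T)}}

Consider triangles. Their number is proportional to $\sum_v G(N(v),N(v))$. Replacing the middle $G$ by a $(\delta,\lambda)$-approximation changes this sum by a relative error $\delta$ plus $2\lambda\sum_v\deg(v)\le4\lambda m$. If the approximation has entries in $[0,1]$ and total weight $O(m)$, the same step can be repeated for the other two edges of the triangle. So $\lambda\approx\eps T/m$ suffices, matching the second hard instance. For general $H$, the sum of degrees becomes a count of $H$ minus one vertex.

To find the model, we start from a nearly empty weighted graph and repeatedly rescale a rectangle on which it disagrees with $S$. Each correction lowers a potential that measures the distance to the unknown graph $G$. The decrease is proportional to $\lambda$ times the perimeter, and the perimeter is also the cost of writing the correction down. As the potential starts at $O(m\log n)$, all corrections fit in space $\tO(m/\lambda)$.

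\subsection{Extension of the Hard Instances to All Patterns}

A core with a triangle contains a version of the second hard instance, and so does an odd cycle. For other cores we hide many codewords in the induced matchings of a Ruzsa--Szemer\'edi graph, and the end of the stream selects one of them. If $H$ is not 2-bicritical, some graphs with $\Theta(m^{\rho(H)})$ copies are organized around a few hubs. The count then depends on how the hubs are attached, as in the first hard instance.

\section{Counting}\label{sec:counting}

We now prove Theorem~\ref{thm:upper}. After stating the algorithm, we analyze its three stages in turn.

\subsection{Algorithm Description}

The algorithm has two parameters, an integer $\lambda\ge1$ and $\delta\le1/10$ with $1/\delta$ an integer. Both are set in Section~\ref{sec:proofupper}, with $1/\delta=O(1/\eps)$. Put
\[
\ell=\lceil2\log_2n\rceil,\qquad
\eta=\frac{\delta}{2\ell},\qquad
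\mu=\frac{\lceil\log_2(4n)\rceil}{\eta},\qquad
r=\Bigl\lceil\frac{\ell\mu m}{\lambda}\Bigr\rceil .
\]

The model is stored as a list $\CL$ of signed rectangles. Let $c(x,y)$ be the number of positive rectangles in $\CL$ containing $(x,y)$, minus the number of negative ones. The list represents the weighted graph $W$ given by
\[
W(x,y)=\min\bigl\{1,\;n^{-2}(1+\delta)^{c(x,y)}\bigr\}\qquad(x\ne y).
\]
Call a rectangle \emph{small} if its perimeter is at most $2m/\lambda$. The list is extended by three rules.
\begin{itemize}
\item[(R1)] If $W(V,V)>8m$, append $(V,V)$ with a negative sign. This entry is stored as a single symbol.
\item[(R2)] If a small rectangle has $S(X,Y)>(1+\delta)^2W(X,Y)+3\lambda(|X|+|Y|)$, append it with a positive sign.
\item[(R3)] If a small rectangle has $S(X,Y)<(1-\delta)^2W(X,Y)-3\lambda(|X|+|Y|)$, append it with a negative sign.
\end{itemize}
Orient the edges of $H$ arbitrarily, and define
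\[
\emb(H,W)=\sum_{\varphi\colon V(H)\to V\text{ injective}}\ \prod_{(a,b)\in E(H)}W(\varphi(a),\varphi(b)).
\]
Then $\emb(H,G)=|\Aut(H)|\,t$. Algorithm~\ref{alg} gives the whole procedure.

\begin{algorithm}[ht]
\caption{Deterministic Subgraph Counting}\label{alg}
\begin{algorithmic}[1]
\State $B_0,\dots,B_\ell\gets\emptyset$
\For{each edge $e$ of the stream}
\State add $e$ to $B_0$
\While{some $B_j$ contains $2r$ edges}
\State find $F'\subseteq B_j$ with $|F'|=r$ such that $2F'$ is an $(\eta,\mu)$-approximation of $B_j$
\State $B_{j+1}\gets B_{j+1}\cup F'$ and $B_j\gets\emptyset$
\EndWhile
\EndFor
\State $S\gets\sum_j2^jB_j$ and $\CL\gets$ the empty list
\While{one of (R1), (R2), (R3) applies}
\State apply the first applicable rule to the first applicable rectangle
\EndWhile
\State \Return $\emb(H,W)/|\Aut(H)|$
\end{algorithmic}
\end{algorithm}

\subsection{Sparsifying the Stream}

We first check that the halving step is always possible.

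\begin{lemma}\label{lem:halve}
Every set $F$ of $2r$ edges has a subset $F'$ of $r$ edges such that $2F'$ is an $(\eta,\mu)$-approximation of $F$. Such a subset can be found deterministically in space $O(r\log n)$.
\end{lemma}
\begin{proof}
Split $F$ into pairs $\{e_i,e_i'\}$, and let $F'$ contain one uniformly random edge from each pair. Fix a rectangle with $F(X,Y)>0$, as the others incur no error. Let $c_i,c_i'\in\{0,1,2\}$ be the contributions of $e_i,e_i'$ to $F(X,Y)$. Then
\[
2F'(X,Y)-F(X,Y)=\sum_i\sigma_i(c_i-c_i')
\]
for independent uniform signs $\sigma_i$, and $\sum_i(c_i-c_i')^2\le2F(X,Y)$.

Let $\tau=\eta F(X,Y)+\mu(|X|+|Y|)$, so that $\tau^2\ge4\eta\mu F(X,Y)(|X|+|Y|)$. By Hoeffding's inequality, the error exceeds $\tau$ with probability at most
\[
2\exp\Bigl(-\frac{\tau^2}{4F(X,Y)}\Bigr)\le2e^{-\eta\mu(|X|+|Y|)}\le2(4n)^{-|X|-|Y|}.
\]
Summing over all nonempty $X$ and $Y$ gives
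\[
2\bigl((1+\tfrac1{4n})^n-1\bigr)^2\le2(e^{1/4}-1)^2<1,
\]
so a suitable $F'$ exists.

To find it, try all subsets. It suffices to test sets $X,Y$ of endpoints of $F$, because other vertices only increase the perimeter. There are at most $4r$ endpoints.
\end{proof}

\begin{lemma}\label{lem:sparse}
At the end of the pass, $S$ is a $(\delta,\lambda)$-approximation of $G$. The pass uses space $\tO(1+m/\lambda)$.
\end{lemma}
\begin{proof}
Let $E_j$ be the set of edges that ever enter $B_j$. Then $|E_j|\le|E(G)|/2^j$. Hence $E_\ell$ is empty, and $B_j$ is halved at most $m/(2^{j+1}r)$ times. The space is $O(\ell r\log n)=\tO(1+m/\lambda)$.

With $B_i$ now denoting the final contents of the buffers, let
\[
G_j=\sum_{i<j}2^iB_i+2^jE_j .
\]
Then $G_0=G$ and $G_\ell=S$. Moreover $G_{j+1}-G_j=2^j\sum(2F'-F)$, where the sum is over the halvings $F\mapsto F'$ of $B_j$. The sets $F$ are disjoint subsets of $E_j$. Therefore every rectangle satisfies
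\begin{align*}
|G_{j+1}(X,Y)-G_j(X,Y)|
&\le\eta2^jE_j(X,Y)+\frac{m\mu}{2r}(|X|+|Y|)\\
&\le\eta G_j(X,Y)+\frac{\lambda}{2\ell}(|X|+|Y|).
\end{align*}
Observation~\ref{obs:acc} with $k=\ell$ completes the proof.
\end{proof}

\subsection{Constructing the Bounded Model}

The next proposition is the main step. It bounds the length of $\CL$ by measuring progress against $G$, which the algorithm no longer has.

\begin{proposition}\label{prop:model}
The second loop of Algorithm~\ref{alg} terminates and uses space $\tO(1+m/\lambda)$. At termination, $W(V,V)\le8m$ and $W$ is a $(4\delta,5\lambda)$-approximation of $G$.
\end{proposition}
\begin{proof}
For a rectangle $(X,Y)$, we abbreviate $g=G(X,Y)$, $s=S(X,Y)$, $w=W(X,Y)$ and $P=\lambda(|X|+|Y|)$. Lemma~\ref{lem:sparse} says that
\begin{equation}\label{eq:S}
(1-\delta)g-P\le s\le(1+\delta)g+P.
\end{equation}

\emph{Step 1: The potential.}
Let $\gamma=\ln(1+\delta)\in[\delta/2,\delta]$ and $z(x,y)=\gamma c(x,y)-2\ln n$. Define $\phi(z)=e^z$ for $z\le0$ and $\phi(z)=1+z$ for $z\ge0$. Then $W(x,y)=\phi'(z(x,y))$ for $x\ne y$. Put
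\[
\Phi=\sum_{x\ne y}\bigl(\phi(z(x,y))-G(x,y)z(x,y)\bigr).
\]
Since $\phi(z)\ge\max\{0,z\}$ and $G(x,y)\in\{0,1\}$, we always have $\Phi\ge0$. Initially $\Phi\le1+4m\ln n$.

The function $\ln\phi'(z)=\min\{0,z\}$ is 1-Lipschitz. Hence, for $|v|\le1$,
\[
|\phi'(z+v)-\phi'(z)|\le(e^{|v|}-1)\phi'(z)\le2|v|\phi'(z).
\]
Integrating gives $\phi(z+u)\le\phi(z)+(u+u^2)\phi'(z)$ for $|u|\le1$. Appending a rectangle adds $u=\pm\gamma$ to $z$ on that rectangle, so $\Phi$ changes by at most $u(w-g)+\gamma^2w$. Consequently $\Phi$ decreases by at least
\begin{equation}\label{eq:drop}
\gamma\bigl(g-(1+\delta)w\bigr)\ \text{ for a positive sign},\qquad
\gamma\bigl((1-\delta)w-g\bigr)\ \text{ for a negative sign}.
\end{equation}

\emph{Step 2: Every rule makes progress.}
Under (R1), we have $(1-\delta)w-g\ge(1-\delta)8m-2m\ge m$.

Under (R2), inequality~\eqref{eq:S} gives $(1+\delta)g>(1+\delta)^2w+2P$, so $g-(1+\delta)w\ge P$.

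Under (R3), it gives $(1-\delta)g<(1-\delta)^2w-2P$, so $(1-\delta)w-g\ge P$.

By~\eqref{eq:drop}, rule (R1) is thus applied $O(\delta^{-1}\log n)$ times, and the rectangles appended by (R2) and (R3) have total perimeter at most
\[
\frac{1+4m\ln n}{\gamma\lambda}=O\Bigl(\frac{m\log n}{\delta\lambda}\Bigr).
\]
These rectangles are nonempty. So the loop ends after $R=\tO(1+m/\lambda)$ steps, and $\CL$ occupies $\tO(1+m/\lambda)$ bits.

\emph{Step 3: Working space.}
Small rectangles can be enumerated in $O((1+m/\lambda)\log n)$ bits. Any entry of $W$ can be recomputed from $\CL$. With $D=1/\delta$, all entries are rationals with common denominator $n^2D^R(D+1)^R$. Hence all sums and comparisons can be carried out exactly in $O(R\log D+\log n)$ bits.

\emph{Step 4: Accuracy.}
At termination (R1) does not apply, so $W(V,V)\le8m$. For a small rectangle, neither (R2) nor (R3) applies. With~\eqref{eq:S} and $\delta\le1/10$ this gives
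\[
w\le\frac{(1+\delta)g+4P}{(1-\delta)^2}\le(1+4\delta)g+5P,
\qquad
w\ge\frac{(1-\delta)g-4P}{(1+\delta)^2}\ge(1-3\delta)g-4P.
\]
For any other rectangle $P>2m$, and so $|w-g|\le8m<4P$.
\end{proof}

\subsection{Counting in the Model}

The following lemma is the only place where the algorithm's analysis uses that $H$ is 2-bicritical.

\begin{lemma}\label{lem:deleted}
Let $H$ be 2-bicritical and $H'=H-b$ for a vertex $b$. For each edge $e$ of $H'$, let $F_e$ be a weighted graph with entries in $[0,1]$ and $F_e(V,V)\le M$. Then
\[
\sum_{\varphi\colon V(H')\to V}\ \prod_{e=(u,v)\in E(H')}F_e(\varphi(u),\varphi(v))\le M^{(h-1)/2}.
\]
\end{lemma}
\begin{proof}
Every independent set $I$ of $H'$ satisfies $|N_{H'}(I)|\ge|I|$, since only one vertex was deleted. Given any $U\subseteq V(H')$, let $I$ be the set of vertices of $U$ without a neighbor in $U$. The neighborhood of $U$ contains the disjoint sets $U\setminus I$ and $N_{H'}(I)$, so it has at least $|U|$ vertices.

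By Hall's theorem, some permutation of $V(H')$ maps every vertex to a neighbor. Its orbits partition $V(H')$ into edges and cycles of $H'$. Drop the factors of all other edges, which can only increase the sum. The sum then splits into a product over the orbits.

An edge contributes at most $M$. A cycle of length $j$ contributes the trace of a product of $j$ matrices, each of the form $F_e$ or $F_e^{\top}$. This trace is at most the product of the Frobenius norms. As $\|F_e\|_{\mathrm F}^2\le F_e(V,V)\le M$, it is at most $M^{j/2}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $H$ be 2-bicritical with $k$ edges, and let $8k\delta\le1$. If $W$ is the model from Proposition~\ref{prop:model}, then
\[
|\emb(H,W)-\emb(H,G)|\le8k\delta\,\emb(H,G)+20k\lambda(8m)^{(h-1)/2}.
\]
\end{lemma}
\begin{proof}
We first pass from sets to vectors. For $f,g\in[0,1]^V$, form independent random sets $X$ and $Y$ that contain each vertex $x$ with probability $f(x)$ and $g(x)$, respectively. Taking expectations in Proposition~\ref{prop:model} gives
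\begin{equation}\label{eq:frac}
|f^{\top}Wg-f^{\top}Gg|\le4\delta\,f^{\top}Gg+5\lambda(\|f\|_1+\|g\|_1).
\end{equation}

Order the edges of $H$. Let $a_j$ be the sum defining $\emb(H,\cdot)$ in which the first $j$ edges are evaluated in $W$ and the others in $G$. Then $a_0=\emb(H,G)$ and $a_k=\emb(H,W)$. Let $(a,b)$ be edge number $j+1$. Every other edge is evaluated in the same matrix in $a_j$ and in $a_{j+1}$.

Fix an injection $\psi\colon V(H)\setminus\{a,b\}\to V$. Let $\kappa_\psi$ be the product of the factors of the edges that avoid $a$ and $b$. For $x$ outside the image of $\psi$, let $f_\psi(x)$ be the product of the factors of the edges at $a$, other than $(a,b)$, when $a$ is mapped to $x$. Set $f_\psi(x)=0$ on the image of $\psi$. Define $g_\psi$ in the same way for $b$.

Both vectors lie in $[0,1]^V$, because the entries of $G$ and $W$ do. As both matrices have zero diagonal,
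\[
a_j=\sum_\psi\kappa_\psi f_\psi^{\top}Gg_\psi,
\qquad
a_{j+1}=\sum_\psi\kappa_\psi f_\psi^{\top}Wg_\psi.
\]
The sum $\sum_\psi\kappa_\psi\|f_\psi\|_1$ is a weighted count of the injections of $H-b$. By Lemma~\ref{lem:deleted} it is at most $(8m)^{(h-1)/2}$. The same holds for $g_\psi$ and $H-a$. So~\eqref{eq:frac} yields
\[
|a_{j+1}-a_j|\le4\delta a_j+10\lambda(8m)^{(h-1)/2},
\]
and the claim follows from Observation~\ref{obs:acc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proofupper}

Let $k=|E(H)|$ and set
\[
\frac1\delta=\Bigl\lceil\frac{16k}{\eps}\Bigr\rceil,
\qquad
\lambda=\Bigl\lfloor\frac{\eps T}{40k(8m)^{(h-1)/2}}\Bigr\rfloor .
\]
If $\lambda=0$, then $m=O(m^{(h+1)/2}/(\eps T))$, so we may store the graph and count exactly.

Otherwise we run Algorithm~\ref{alg}. By Lemma~\ref{lem:count}, its output differs from $t$ by at most
\[
\frac{\eps t}{2}+\frac{\eps T}{2}\le\eps\max\{t,T\}.
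\]
By Lemma~\ref{lem:sparse} and Proposition~\ref{prop:model}, the first two stages use space $\tO(1+m/\lambda)$. The last stage loops over all injections and multiplies $k$ entries of $W$ at a time, so it fits in the same space. A 2-bicritical pattern has $\rho(H)=h/2$ (see Section~\ref{sec:optimal}). Hence $T=O(m^{h/2})$, and $\tO(1+m/\lambda)=\tO(m^{(h+1)/2}/T)$. \qed

\section{Lower Bounds for Cores}\label{sec:cores}

We now prove Theorem~\ref{thm:cores}. In this section and the next, $q=\Theta(\sqrt m)$ is an integer, chosen small enough that every graph we build has at most $m$ edges.

\subsection{Codes and Fooling Sets}

\begin{lemma}\label{lem:code}
For every sufficiently large $N$, a set of size $N$ has a family $\CC$ of at least $2^{N/6}$ subsets, each of size $\lfloor N/2\rfloor$, such that $|X\setminus Y|\ge N/8$ for all distinct $X,Y\in\CC$.
\end{lemma}
\begin{proof}
Choose sets of size $\lfloor N/2\rfloor$ greedily, keeping all symmetric differences of size at least $N/4$. There are at least $2^N/(N+1)$ candidates, and each choice excludes at most $2^{0.82N}$ of them.
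\end{proof}

We call the members of $\CC$ \emph{codewords}. Two streams \emph{conflict} if no output is correct for both.

\begin{lemma}\label{lem:fool}
Let $\mathcal I$ be a finite set, and let $P_i$, $i\in\mathcal I$, be lists of edges.
\begin{enumerate}
\item[(a)] Suppose that for all $i\ne j$ there is a list $Q$ such that $P_iQ$ and $P_jQ$ conflict. Then a deterministic single-pass algorithm needs $\log_2|\mathcal I|$ bits.
\item[(b)] Suppose that there are lists $Q_i$ such that $P_iQ_i$ and $P_iQ_j$ conflict for all $i\ne j$. Then a deterministic $p$-pass algorithm needs $\log_2|\mathcal I|/(2p)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), distinct prefixes must lead to distinct memory states. In (b), record the $2p$ states reached at the end of the prefix and at the end of the stream in each pass. If $P_iQ_i$ and $P_jQ_j$ have the same record, then $P_iQ_j$ has this record too. It then receives the same output as $P_iQ_i$, which forces $i=j$.
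\end{proof}

Our graphs in this section are \emph{$H$-partite}. They have one part $V_u$ for each vertex $u$ of $H$, and edges run between $V_u$ and $V_v$ only if $uv\in E(H)$. An embedding of $H$, followed by the projection to $H$, is a homomorphism from $H$ to itself. Since $H$ is a core, it is an automorphism. Hence the copies of $H$ correspond exactly to the choices of one vertex $x_u\in V_u$ for each $u$, with $x_ux_v$ an edge whenever $uv\in E(H)$.

\subsection{A Single Pass}

\begin{lemma}\label{lem:onepass}
Part (i) of Theorem~\ref{thm:cores} holds for detection.
\end{lemma}
\begin{proof}
By Behrend's theorem~\cite{Beh}, there is $\beta=2^{O(\sqrt{\log q})}$ such that, for every $N\le q$, the set $[N]=\{1,\dots,N\}$ has a subset of size at least $N/\beta$ without a nontrivial three-term arithmetic progression. Put
\[
\lambda=\min\bigl\{q,\lceil16\beta T/q^{h-1}\rceil\bigr\},\qquad N=\lfloor q/\lambda\rfloor,
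\]
and let $D\subseteq[N]$ be such a subset. Then $\lambda|D|\ge q/(2\beta)$.

Fix an edge $ab$ of $H$. Let $V_a$ and $V_b$ be copies of $[3N]\times[\lambda]$, and give every other part $q$ vertices.

\emph{The prefixes.}
A prefix is indexed by a tuple $(X_1,\dots,X_N)$ of codewords $X_j\subseteq D\times[\lambda]$. For each $j$ and each $(d,i)\in X_j$, it joins $(j+d,i)\in V_a$ to all of $\{j+2d\}\times[\lambda]\subseteq V_b$. It has at most $q^2$ edges.

\emph{The suffix.}
Take two tuples with $X_j\ne X_j'$ for some $j$, and let
\[
A=\{(j+d,i):(d,i)\in X_j\setminus X_j'\}\subseteq V_a,
\qquad
B=\{j+2d:d\in D\}\times[\lambda]\subseteq V_b .
\]
For every edge of $H$ other than $ab$, the suffix contains all edges between the corresponding parts, with $A$ in place of $V_a$ and $B$ in place of $V_b$. A 2-bicritical graph has minimum degree at least two, so every copy of $H$ uses a vertex of $A$ and a vertex of $B$. The number of copies is therefore $q^{h-2}$ times the number of prefix edges between $A$ and $B$.

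Suppose that $(j+d,i)\in A$ is joined to $(j+2d',i')\in B$ by either prefix. Then $j+d=j''+d''$ and $j+2d'=j''+2d''$ for some $j''\in[N]$ and $d''\in D$. This gives $d+d''=2d'$, so $d=d'=d''$ and $j''=j$. Thus only the $j$th codeword creates edges between $A$ and $B$.

It follows that the second prefix gives no copy of $H$, while the first gives
\[
|A|\lambda q^{h-2}\ge\frac{\lambda|D|}{8}\,\lambda q^{h-2}
\]
copies. If $\lambda<q$, this is at least $\lambda q^{h-1}/(16\beta)\ge T$. If $\lambda=q$, it is at least $q^h/8\ge T$, provided $c$ is small enough. So the two streams conflict.

By Lemma~\ref{lem:fool}(a), the space is at least
\[
\frac{N\lambda|D|}{6}\ge\frac{q^2}{24\beta\lambda}
=\Omega\Bigl(\min\Bigl\{\frac{q^2}{\beta},\frac{q^{h+1}}{\beta^2T}\Bigr\}\Bigr).\qedhere
\]
\end{proof}

\subsection{Multiple Passes}

\begin{lemma}\label{lem:multipass}
Part (ii) of Theorem~\ref{thm:cores} holds for detection.
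\end{lemma}
\begin{proof}
Let $\lambda=\lceil2^{h+3}T/q^{h-1}\rceil$. For small enough $c$ we have $\lambda\le q$. We define lists $P_X$ and $Q_Y$ for codewords $X,Y$ over a set of size at least $q^2/(2\lambda)$. The stream $P_XQ_Y$ will have no copy of $H$ if $X=Y$, and at least $T$ copies otherwise. Lemma~\ref{lem:fool}(b) then gives the bound $\Omega(q^2/(\lambda p))=\Omega(s/p)$.

\emph{Case 1: $H$ contains a triangle $abu$.}
Let $N=\lfloor q/\lambda\rfloor$. Split each of $V_a$ and $V_u$ into $N$ blocks of size $\lambda$, and give every other part $q$ vertices. Codewords are subsets of $[N]\times V_b$.

The list $P_X$ joins $x\in V_b$ to block $j$ of $V_a$ whenever $(j,x)\in X$. The list $Q_Y$ joins $x$ to block $j$ of $V_u$ whenever $(j,x)\notin Y$. It also joins block $j$ of $V_a$ completely to block $j$ of $V_u$, and it joins the parts completely for every edge of $H$ outside the triangle.

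The number of copies is $|X\setminus Y|\lambda^2q^{h-3}$. For $X\ne Y$ this is at least $\lambda q^{h-1}/16\ge T$.

\emph{Case 2: $H$ is a cycle $v_0v_1\cdots v_{2k}$.}
Let $N=\lfloor q^2/\lambda\rfloor$. The parts $V_0,V_2,\dots,V_{2k}$ have size $\lambda$, and the other $k$ parts have size $N$. Codewords are subsets of $V_1$.

The list $P_X$ joins $X$ completely to $V_0$. The list $Q_Y$ joins $V_1\setminus Y$ completely to $V_2$, and it joins completely all cyclically consecutive parts other than $V_1$. Any two parts span at most $q^2$ edges.

The number of copies is $|X\setminus Y|N^{k-1}\lambda^{k+1}$. For $X\ne Y$ this is at least $\lambda q^{2k}/2^{k+3}\ge T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cores}}

It remains to reduce detection to counting. Let $K$ be the smallest clique with at least $T$ copies of $H$. It has at most $CT$ copies, where $C=(h+1)!$. It has $O(T^{2/h})$ edges, which is at most $m/2$ for small enough $c$.

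Append a disjoint copy of $K$ to a stream with at most $m/2$ edges, and run a counting algorithm with $\eps=1/2$. The output is at most $3CT/2$ if the original graph has no copy of $H$. It is at least $2CT$ if that graph has $4CT$ or more copies. This solves detection with parameters $m/2$ and $4CT$. After decreasing $c$, Lemmas~\ref{lem:onepass} and~\ref{lem:multipass} give the theorem. \qed

\section{The Remaining Patterns}\label{sec:linear}

We first deal with stars. A single edge is counted by a counter, and larger stars reduce to finding frequent items.

\begin{observation}\label{obs:stars}
For $k\ge2$, the star $K_{1,k}$ can be counted deterministically in one pass and space $\tO(m^k/T)$.
\end{observation}
\begin{proof}
The Misra--Gries algorithm~\cite{MG} with $r$ counters, run on the endpoints of the edges, gives integers $\hat d_v\ge0$ with $\deg(v)-2m/r\le\hat d_v\le\deg(v)$. The estimate $\sum_v\binom{\hat d_v}{k}$ has error at most $(2m/r)\sum_v\deg(v)^{k-1}\le(2m)^k/r$. Take $r=\lceil(2m)^k/(\eps T)\rceil$.
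\end{proof}

\subsection{Optimal Weightings}\label{sec:optimal}

A \emph{weighting} is a vector $x\in\{0,\frac12,1\}^{V(H)}$ with $x_u+x_v\le1$ for every edge $uv$. Write $|x|$ for the sum of its entries. By linear programming duality and the half-integrality of the fractional independent set polytope, the maximum of $|x|$ is $\rho=\rho(H)$. We call $x$ \emph{optimal} if $|x|=\rho$.

For an independent set $I$, let $x^I$ equal $1$ on $I$, $0$ on $N(I)$, and $\frac12$ on the remaining set $R(I)$. Every weighting is at most some $x^I$ in each coordinate, and
\[
|x^I|=\frac{h+|I|-|N(I)|}{2}.
\]
Thus a 2-bicritical pattern has $\rho=h/2$. If $H$ is not 2-bicritical, then $x^I$ is optimal for some nonempty $I$. We fix such a set $I$ from now on.

The graphs below have vertices of weight $0$, $\frac12$ and $1$. There are $O(1)$, $O(q)$ and $O(q^2)$ of these, respectively, and the weights of adjacent vertices sum to at most $1$. In such a graph, every embedding induces a weighting $x$, and $O(q^{2|x|})$ embeddings induce the same $x$. We obtain the following.

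\begin{observation}\label{obs:classes}
Such a graph has $O(q^{2\rho})$ embeddings of $H$. Only $O(q^{2\rho-1})$ of them induce a weighting that is not optimal.
\end{observation}

Conversely, fix the images of $N(I)$, map $R(I)$ into a set of size $\Omega(q)$, and map $I$ into a disjoint set of size $\Omega(q^2)$. This gives $\Omega(q^{2\rho})$ injections. In each construction below we check that the required edges are present.

\subsection{Encoding in Common Neighborhoods}

\begin{lemma}\label{lem:caseA}
If $I$ contains a vertex $b$ of degree at least two, then there are constants $c,\eps>0$ such that deterministic $p$-pass counting needs space $\Omega(m/p)$ for $T\le cm^\rho$.
\end{lemma}
\begin{proof}
Take disjoint sets $Z_1,Z_2$ of $h$ vertices of weight $0$, a set $M$ of $q$ vertices of weight $\frac12$, and a set $L$ of $q^2$ vertices of weight $1$. Let $Z=Z_1\cup Z_2$. For codewords $X,Y\subseteq L$, the list $P_X$ joins $X$ completely to $Z_1$. The list $Q_Y$ joins $L\setminus Y$ completely to $Z_2$ and makes $Z\cup M$ a clique.

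All graphs with $X=Y$ are isomorphic. Let $t_0$ be their number of embeddings. Mapping $N(I)$ into $Z_1$, $R(I)$ into $M$ and $I$ into $X$ shows that $t_0=\Omega(q^{2\rho})$. By Observation~\ref{obs:classes}, $t_0=\Theta(q^{2\rho})$.

For general $X,Y$, group the embeddings by the set $J$ of vertices mapped into $L$ and by their restriction $\psi$ to $V(H)\setminus J$. The possible pairs $(J,\psi)$ consist of an independent set $J$ and an injection $\psi$ into $Z\cup M$ with $\psi(N(J))\subseteq Z$. They do not depend on $X$ and $Y$. Ignoring injectivity, a vertex $v\in J$ has
\[
n_v=\begin{cases}
|X|&\text{if }\psi(N(v))\subseteq Z_1,\\
|L\setminus Y|&\text{if }\psi(N(v))\subseteq Z_2,\\
|X\setminus Y|&\text{otherwise}
\end{cases}
\]
possible images.

Call $(J,\psi)$ \emph{pure} if the third case never occurs. For a pure pair, the numbers $n_v$ are $\Theta(q^2)$ and do not depend on $X$ and $Y$. Its number of extensions to an embedding lies between $\prod_v(n_v-h)$ and $\prod_vn_v$. When $X=Y$, only pure pairs have extensions. Hence the pure pairs account for $(1\pm o(1))t_0$ embeddings, for all $X$ and $Y$.

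Now let $X\ne Y$. Map $N(I)$ into $Z$ so that $b$ has neighbors in both $Z_1$ and $Z_2$. Map $R(I)$ into $M$, and map $I$ into $X\setminus Y$, which has at least $q^2/8$ vertices. This gives $\Omega(q^{2\rho})$ embeddings whose pair is not pure. The total is therefore at least $(1+\Omega(1))t_0$.

For small enough $c$ and $\eps$, both counts are at least $T$, and $P_XQ_X$ conflicts with $P_XQ_Y$. Lemma~\ref{lem:fool}(b) gives the bound $\Omega(q^2/p)$.
\end{proof}

\subsection{Encoding in the Choice of a Hub}

\begin{lemma}\label{lem:caseB}
If $H$ is not a star and every vertex of $I$ has degree one, then there are constants $c,\eps>0$ such that deterministic single-pass counting needs space $\Omega(m)$ for $T\le cm^\rho$.
\end{lemma}
\begin{proof}
Pick $u\in N(I)$. As $H$ is connected and not a star, $u$ has a neighbor $v$ of degree at least two. Then $v\notin I$.

In each of the two cases below we give $2^{\Omega(q^2)}$ prefixes. Any two of them will have a common suffix for which both counts are $\Theta(q^{2\rho})$ and differ by $\Omega(q^{2\rho})$. The claim then follows from Lemma~\ref{lem:fool}(a). Each suffix uses a new set $Z$ of $h$ vertices of weight $0$ and a new set $L$ of $q^2$ vertices of weight $1$.

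\emph{Case 1: $v\in N(I)$.}
The prefixes are the codewords over a fixed matching with $q^2$ edges. Given two prefixes, let $zz'$ be an edge of the first that is not in the second. Give $z$ and $z'$ weight $0$, and add a new set $M$ of $q$ vertices of weight $\frac12$. The suffix contains all edges inside $Z\cup\{z,z'\}\cup M$ except $zz'$. It also joins $Z\cup\{z,z'\}$ completely to $L$.

The other prefix edges are isolated, so they lie in no copy of $H$ and can be ignored. With the second prefix there are $\Theta(q^{2\rho})$ embeddings, as we may map $N(I)$, $R(I)$ and $I$ into $Z$, $M$ and $L$. The edge $zz'$ creates $\Theta(q^{2\rho})$ more: map $u$ to $z$, map $v$ to $z'$, and map the rest as before.

\emph{Case 2: $v\in R(I)$.}
Let $\eta\in(0,1)$ be a small constant. Take disjoint sets $K$ and $M$ of sizes $\lceil\eta q\rceil$ and $q$. A prefix joins each $y\in K$ to a codeword $X_y\subseteq M$. There are at least $2^{\eta q^2/6}$ prefixes.

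Given two prefixes, choose $z\in K$ with $X_z\ne X_z'$, and let $M'=X_z\setminus X_z'$. Then $|M'|\ge q/8$. The suffix makes $Z\cup M'$ a clique, joins $z$ to $Z$, and joins $Z\cup\{z\}$ completely to $L$. Give $z$ weight $0$, and give $M$ and $K\setminus\{z\}$ weight $\frac12$. The suffix alone has $t_0=\Theta(q^{2\rho})$ embeddings, as we may map $N(I)$, $R(I)$ and $I$ into $Z$, $M'$ and $L$.

With the first prefix, $z$ is adjacent to all of $M'$. Map $u$ to $z$ and the rest as before. These embeddings send $uv$ to a prefix edge, so the total is at least $t_0+c_1q^{2\rho}$. Here $c_1>0$ depends only on $H$.

With the second prefix, consider an embedding that uses a prefix edge. Since $|K\setminus\{z\}|\le\eta q$, at most $c_2\eta q^{2\rho}$ embeddings meet $K\setminus\{z\}$, where $c_2$ depends only on $H$. Any other such embedding sends some vertex $w$ of $H$ into $X_z'$, which is disjoint from $M'$. All neighbors of that image lie in $K$, so the only neighbor of $w$ is mapped to $z$. The induced weight of $w$ could then be raised from $\frac12$ to $1$, so the induced weighting is not optimal. By Observation~\ref{obs:classes}, the total is at most
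\[
t_0+c_2\eta q^{2\rho}+O(q^{2\rho-1}).
\]
Choosing $\eta\le c_1/(2c_2)$ gives the required gap.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Since $H$ is not 2-bicritical, Section~\ref{sec:optimal} provides a nonempty independent set $I$ for which $x^I$ is optimal. If $I$ contains a vertex of degree at least two, Lemma~\ref{lem:caseA} applies. This is always the case when $H$ has minimum degree at least two. Otherwise Lemma~\ref{lem:caseB} applies, because $H$ is not a star. \qed

\end{document}
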